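\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Learning a Boolean threshold function takes\\ $(1+o(1))n^2$ membership queries on average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A teacher who knows a threshold function of $n$ Boolean variables can specify it by at most $2n$ of its values on average.
A learner who has to find the right points alone may need $2^n$ membership queries, even for a linear read-once function.
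We show that such functions are exceptional: the average number of membership queries needed to identify a threshold function exactly is $(1+o(1))n^2$.
This matches the information-theoretic lower bound, including the leading constant.

The same bound holds for individual functions, apart from an $e^{-Mn}$ fraction of them, where $M$ is any constant.
We also show that all but an $e^{-Mn}$ fraction of threshold functions have specification number $O(n^{3/2}\log^3 n)$.
Both results rest on a local limit theorem, which describes the Boolean points near the separating hyperplane of a typical threshold function down to distance about $2^{-n}n\log n$.
\end{abstract}

\section{Introduction}

Threshold functions form one of the oldest classes of Boolean functions, and they are also studied as halfspaces, perceptrons and weighted voting games.
A basic question about this class is how many values of a function must be seen before the function is determined.
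The question has two versions, according to who chooses the points.

If the points are chosen by a teacher who knows the function, the answer is the \textit{specification number}.
For $n$ variables it lies between $n+1$ and $2^n$ \cite{Hu,ABS}.
Anthony, Brightwell and Shawe-Taylor \cite{ABS} showed that the minimum is attained by linear read-once functions depending on all their variables, and
Lozin, Razgon, Zamaraev, Zamaraeva and Zolotykh \cite{LRZZZ} disproved the conjecture that it is attained only by them.
The average specification number was bounded by $n^2$ in \cite{ABS} and is now known to be at most $2n$ \cite{Anthony} (see also \cite{DFSZ}).

If the points are chosen by a learner who does not know the function, we obtain exact learning with \textit{membership queries} \cite{Angluin}, also called deciphering.
The specification number is a lower bound on the number of queries, but it can be very far from the truth.
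For instance, each of the $2^n$ conjunctions of $n$ literals is linear read-once and has specification number $n+1$, yet the learner may have to search the whole cube for its only true point.

Because of such examples, the known positive results restrict the functions or change the model.
Functions with weights in $\{0,\ldots,t\}$ can be learned with $n^{O(t)}$ queries \cite{AAB}, improving on \cite{AABRS}.
Threshold functions of $k$-valued logic need only polylogarithmically many queries in $k$ when $n$ is fixed \cite{Hegedus,ZS}.
Polynomial bounds in $n$ hold if the learner may ask equivalence queries \cite{MT}, or may query arbitrary points of $\R^n$ (see \cite{HKLM}).
For a random cell in an arrangement of $N$ hyperplanes in $\R^d$, an average bound of order $d\log N$ is given in \cite{KSYC}, following \cite{JN}, under a general position assumption which the Boolean cube does not satisfy.
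We are not aware of any earlier polynomial bound on the number of membership queries that is valid for most Boolean threshold functions.

In this paper we determine the average complexity of the problem asymptotically.
There are $2^{(1+o(1))n^2}$ threshold functions, so every learner needs $(1-o(1))n^2$ queries on average.
We prove that $(1+o(1))n^2$ queries suffice.
Moreover, for every constant $M$ they suffice for all but an $e^{-Mn}$ fraction of the functions, and so the same average holds, for example, for positive threshold functions.
The proof also shows that all but an $e^{-Mn}$ fraction of the functions have specification number $O(n^{3/2}\log^3 n)$.
The known bounds on the average give only a polynomially small fraction here.

The main difficulty is that a typical threshold function is determined only when its weights are known to about $n$ binary digits each.
At every scale down to this precision, the learner needs a Boolean point which lies very close to the separating hyperplane and divides the remaining candidates evenly.
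Such points need not exist when the weights have arithmetic structure.
To show that structure is rare, we follow the strategy of Tikhomirov's ``inversion of randomness'' \cite{Tikhomirov}: we locate the first scale at which a weight vector behaves irregularly, and prove that such vectors admit a very small net.
Hu, Song and Wu \cite{HSW} recently extended that method to scales within a polynomial factor of $2^{-n}$, in their work on singular random matrices.
We need a two-sided estimate that also controls the directions of the nearby points, and we prove it directly.

The paper is arranged in the following way.
Section~\ref{sec:pre} contains the definitions, the known results that we use, and the statement of the main theorem.
Section~\ref{sec:flat} deals with weight vectors that have no large coordinates, and Section~\ref{sec:equi} proves the local limit theorem.
In Section~\ref{sec:typ} we pass from weight vectors to threshold functions.
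The learning algorithm is described and analysed in Section~\ref{sec:learn}.

\section{Preliminaries}
\label{sec:pre}

Let $Q^m=\{-1,1\}^m$. In probabilities and expectations, $x$ is uniformly distributed on $Q^m$ unless we say otherwise.
We write $|y|$ for the Euclidean norm of a vector, $\|B\|$ for the operator norm of a matrix, and $\log$ for the binary logarithm.
By $\tail_a(y)$ we denote the norm of the vector obtained from $y$ by deleting $a$ coordinates of largest absolute value.
The letters $C$ and $c$ stand for positive absolute constants, which may change from one occurrence to the next.

\subsection{Threshold functions}

\begin{definition}
A Boolean function on $\{0,1\}^n$ is a \textit{threshold function} if a hyperplane separates its true points from its false points.
The set of these functions is denoted by $\Hn$.
\end{definition}

We put $d=n+1$ and use the homogeneous form of this definition.
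Thus the members of $\Hn$ are the functions $f(x)=\sgn\ip{x}{u}$ on $Q^d$, where $u\in\R^d$ is not orthogonal to any point of $Q^d$.
A point of $\{0,1\}^n$ corresponds to a pair $\pm x$ of points of $Q^d$.

\begin{theorem}\label{th:kks}{\rm\cite[Section 4]{KKS}}
$\log|\Hn|=n^2-n\log n+O(n)$.
\end{theorem}

\subsection{Specifying sets and essential points}

\begin{definition}
A set of points \textit{specifies} $f\in\Hn$ if no other member of $\Hn$ agrees with $f$ on this set.
The least size of such a set is the \textit{specification number} $\sigma(f)$.
A point of $\{0,1\}^n$ is \textit{essential} for $f$ if changing the value of $f$ at this point alone gives a threshold function. We call that function a \textit{neighbour} of $f$.
\end{definition}

\begin{theorem}\label{th:ess}{\rm\cite{Cover,ABS}}
Every threshold function is specified by its essential points.
\end{theorem}

\subsection{Membership queries and the main theorem}

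\begin{definition}
A \textit{learning algorithm} for $\Hn$ is a deterministic procedure which asks for the values of an unknown \textit{target} $f\in\Hn$ at distinct, adaptively chosen points, and stops when these points specify $f$.
\end{definition}

Thus a learning algorithm never errs and never asks more than $2^n$ queries. We do not restrict its running time.

\begin{theorem}\label{th:main}
For all $\eps,M>0$ and all sufficiently large $n$, there is a learning algorithm for $\Hn$ such that all but an $e^{-Mn}$ fraction of the functions $f\in\Hn$ have the following two properties:
\begin{itemize}
\item[(a)] the algorithm asks at most $(1+\eps)n^2$ queries on the target $f$;
\item[(b)] $\sigma(f)\le Cn^{3/2}\log^3 n$.
\end{itemize}
\end{theorem}

\begin{corollary}
The least possible average number of queries of a learning algorithm for $\Hn$ is $(1+o(1))n^2$.
The same is true if the average is taken over any subclass of size at least $2^{-O(n)}|\Hn|$, in particular over the positive threshold functions.
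\end{corollary}
\begin{proof}
Any $N$ leaves of a binary tree have average depth at least $\log N$, so the lower bound follows from Theorem~\ref{th:kks}.
For the upper bound, the exceptional functions of Theorem~\ref{th:main} contribute at most $2^{O(n)}e^{-Mn}$ to the average, which is $o(1)$ if $M$ is large.
Finally, every threshold function is obtained from a positive one by negating variables, so there are at least $2^{-n}|\Hn|$ positive ones.
\end{proof}

\subsection{Probabilistic and geometric tools}

\begin{theorem}\label{th:esseen}{\rm\cite{Esseen}}
For all $y\in\R^m$, $t\in\R$ and $s>0$,
$$\Pr(|\ip{x}{y}-t|\le s)\le C\Big(\sum_i\min\{1,y_i^2/s^2\}\Big)^{-1/2}.$$
\end{theorem}

If at least $a$ coordinates satisfy $|y_i|\ge s$, the sum is at least $a$. Otherwise it is at least $\tail_a(y)^2/s^2$. Hence
\begin{equation}\label{eq:lo}
\Pr(|\ip{x}{y}-t|\le s)\le C\Big(\frac1{\sqrt a}+\frac{s}{\tail_a(y)}\Big).
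\end{equation}

\begin{theorem}\label{th:norm}{\rm\cite[Theorem 4.4.5]{Vershynin}}
For every $A>0$ there is $L_0\ge1$ such that a uniformly random $\pm1$ matrix $B$ with at most $m$ rows and at most $m$ columns satisfies $\Pr(\|B\|>L_0\sqrt m)\le e^{-Am}$.
\end{theorem}

The next statement is the $\eps$-net theorem, applied to symmetric differences of halfspaces. These have VC-dimension $O(d)$.

\begin{theorem}\label{th:net}{\rm\cite{HW}}
For $0<\eta<1/2$ there is a set of $O((d/\eta)\log(d/\eta))$ points of $Q^d$ such that any two threshold functions agreeing on it differ on at most an $\eta$ fraction of $Q^d$.
\end{theorem}

A set is \textit{$\lambda$-separated} if its points are at distance more than $\lambda$ from each other. We also use three standard facts.
A $\lambda$-separated subset of a ball of radius $r$ in $\R^m$ has at most $(1+2r/\lambda)^m$ points.
A linear subspace of dimension $b$ contains at most $2^b$ points of $Q^m$.
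Any $N$ affine functions on $\R^D$ have at most $(2N+1)^D$ sign patterns, zero signs included.

\section{Flat vectors}
\label{sec:flat}

A unit vector is \textit{$\tau$-flat} if all its coordinates have absolute value at most $\tau$.
In this section we show that a threshold function with a flat weight vector determines this vector approximately. Let
$$\Phi(y)=\E e^{\ii\ip{x}{y}}=\prod_i\cos y_i .$$

\begin{lemma}\label{lem:char}
Fix $R>0$. Let $w$ be $\tau$-flat and let $|y|\le R$.
\begin{itemize}
\item[(a)] For every fixed $\xi\in\R$ we have $\Phi(y+\xi w)=\Phi(y)e^{-\xi\ip{y}{w}-\xi^2/2}+o(1)$ as $\tau\to0$, uniformly in $w$, $y$ and the dimension.
\item[(b)] If $|\xi|\le1/\tau$, then $|\Phi(y+\xi w)|\le e^{R^2/2-\xi^2/8}$.
\end{itemize}
\end{lemma}
\begin{proof}
At most $R^2\tau^{-1/2}$ coordinates satisfy $|y_i|>\tau^{1/4}$. The sum of $|w_i|$ over them is at most $R^2\sqrt\tau$, so replacing these $w_i$ by zero changes each of $\Phi(y+\xi w)$, $\ip yw$ and $|w|$ by $o(1)$.
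On the other coordinates we use $\cos z=\exp(-z^2/2+O(z^4))$ with $z=y_i$ and $z=y_i+\xi w_i$. The error terms sum to $o(1)$, which gives (a).

For (b), note that $\xi^2w_i^2/2\le\sin^2(\xi w_i)\le2\sin^2(y_i+\xi w_i)+2y_i^2$. Hence $\sum_i\sin^2(y_i+\xi w_i)\ge\xi^2/4-R^2$, and it remains to use $|\cos z|\le e^{-(\sin^2z)/2}$.
\end{proof}

\begin{lemma}\label{lem:stable}
For all $L,\delta>0$ there is $\eta>0$ with the following property.
Let $w^\circ\in\R^m$ be $\eta$-flat, let $|t^\circ|\le L$, and let $(w,t)\in\R^{m+1}$ satisfy
$$\Pr\big((\ip xw-t)(\ip x{w^\circ}-t^\circ)>0\big)\ge1-\eta .$$
Then $w\ne0$, and the vector $(w,t)/|w|$ is within distance $\delta$ of $(w^\circ,t^\circ)$.
\end{lemma}
\begin{proof}
Suppose that there is a sequence of counterexamples with $\eta\to0$. Write
$$\ip xw-t=\alpha(\ip x{w^\circ}-t^\circ)+\ip xy+\beta,\qquad y\perp w^\circ,$$
and rescale $(w,t)$ by a positive factor so that $\alpha^2+|y|^2+\beta^2=1$.
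Along a subsequence, $\alpha$ and $t^\circ$ converge, and $(\ip x{w^\circ}-t^\circ,\ip xy+\beta)$ converges in distribution to a pair $(G,Y)$.
By Lemma~\ref{lem:char}(a), $G$ is normal with variance $1$ and is independent of $Y$.
For the limiting value of $\alpha$ we have $G(\alpha G+Y)\ge0$ almost surely.
Since $G$ takes arbitrarily small values of both signs, $Y=0$ almost surely.
The fourth moments of $\ip xy+\beta$ are bounded, so the second moments $|y|^2+\beta^2$ tend to $0$.
Therefore $\alpha\to1$ and $|(w,t)-(w^\circ,t^\circ)|\to0$, a contradiction.
\end{proof}

\section{Equidistributed vectors}
\label{sec:equi}

For a function $\zeta$ on $\R$ let $\zeta_\lambda(a)=\zeta(a/\lambda)/\lambda$ and $\hat\zeta(\xi)=\int\zeta(a)e^{-\ii\xi a}\,da$. We fix three functions:
\begin{itemize}
\item[$\gamma$] -- the normal density $\gamma(z)=(2\pi)^{-1/2}e^{-z^2/2}$, also for complex $z$;
\item[$\varphi$] -- a function such that $\hat\varphi$ is real, even, smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$;
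\item[$h$] -- a continuous, strictly positive probability density with $\hat h$ supported in $[-1,1]$, say the average of $(1-\cos a)/(\pi a^2)$ and its translate by $1$.
\end{itemize}
For a unit vector $w\in\R^m$, $t\in\R$ and $y\in\R^m$ put
$$F_\lambda(w,t,y)=\E\big[e^{\ii\ip xy}\varphi_\lambda(\ip xw-t)\big].$$
This is a smoothed Fourier transform of the set of Boolean points at distance about $\lambda$ from the hyperplane $\ip xw=t$.
If $\zeta$ is continuous and integrable and $\hat\zeta$ is supported in $[-1/\lambda,1/\lambda]$, then $\zeta=\zeta*\varphi_\lambda$, and hence
\begin{equation}\label{eq:conv}
\E\big[e^{\ii\ip xy}\zeta(\ip xw-t)\big]=\int\zeta(a)F_\lambda(w,t+a,y)\,da .
\end{equation}
Let $C_0=1/\min_{[-1,1]}h$, and let $\lambda_*$ be the power of $2$ with $m\log m\le2^m\lambda_*<2m\log m$.

\begin{definition}
A unit vector $w\in\R^m$ is \textit{$\lambda$-spread} if $\Pr(|\ip xw-t|\le\lambda)\le C_0\lambda$ for all $t$.
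It is \textit{$R$-equidistributed} if
$$\big|F_{\lambda_*}(w,t,y)-\Phi(y)\gamma(t-\ii\ip yw)\big|\le1/R\qquad\text{for all } t\in\R \text{ and } |y|\le R .$$
\end{definition}

Applying (\ref{eq:conv}) with $y=0$ and $\zeta=h_s$, we obtain the following observation.
\begin{itemize}
\item[(*)] If $|F_\lambda(w,t,0)|\le1$ for all $t$, then $w$ is $s$-spread for every $s\ge\lambda$. In particular, an $R$-equidistributed vector with $R\ge2$ is $s$-spread for every $s\ge\lambda_*$.
\end{itemize}

Our aim in this section is to show that very few flat vectors fail to be equidistributed.

\begin{theorem}\label{th:equi}
For all $M>0$ and $R\ge2$ there is $\tau>0$ such that the following holds for all sufficiently large $m$.
For each power of two $\lambda\in[\lambda_*,1]$ there is a set $U_\lambda$ of at most $e^{-Mm}\lambda^{-m}$ unit vectors in $\R^m$, all of them $\lambda$-spread, such that
every $\tau$-flat vector which is not $R$-equidistributed lies within distance $\lambda$ of $U_\lambda$ for some $\lambda$.
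\end{theorem}

Section~\ref{sec:cond} contains an auxiliary fact on random Boolean points. In Section~\ref{sec:one} we compare two consecutive scales, and in Section~\ref{sec:all} we sum over all scales.

\subsection{Well-conditioned sets of points}
\label{sec:cond}

We call points $x_1,\ldots,x_s\in Q^m$ \textit{$\kappa$-orthogonal} if $|\ip{x_i}{x_l}|\le\kappa m$ for $i\ne l$, and
\textit{$\kappa$-conditioned} if $|\sum_ia_ix_i|\ge\kappa\sqrt m$ for every unit vector $a\in\R^s$.
The next proof uses the familiar division of the sphere into nearly sparse vectors and the rest (see \cite{LPRT}).

\begin{lemma}\label{lem:cond}
For every $A>0$ there is $\kappa\in(0,1/4)$ such that, for all $s\le\kappa m$, the probability that $s$ independent uniform points of $Q^m$ are $\kappa$-orthogonal but not $\kappa$-conditioned is at most $e^{-Am}$.
\end{lemma}
\begin{proof}
By Theorem~\ref{th:norm}, except with probability $e^{-(A+1)m}$ the matrix with rows $x_i$ has norm at most $L_0\sqrt m$, where $L_0$ depends only on $A$.
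Suppose that this bound holds, that the points are $\kappa$-orthogonal, and that $|\sum a_ix_i|<\kappa\sqrt m$ for a unit vector $a$.

Let $q=\lfloor1/(2\kappa)\rfloor$. The Gram matrix of any $q$ or fewer of the points has all eigenvalues at least $m/2$.
If $\tail_q(a)\le1/(8L_0)$, this would give $|\sum a_ix_i|\ge(\frac{7}{8\sqrt2}-\frac18)\sqrt m>\kappa\sqrt m$. Hence $\tail_q(a)>1/(8L_0)$.

Fix a maximal $(\kappa/L_0)$-separated set of unit vectors with this last property. For small $\kappa$ it has at most $(3L_0/\kappa)^{\kappa m}\le e^m$ members.
One of them, say $a'$, satisfies $|\sum a'_ix_i|\le2\kappa\sqrt m$, so at least half of the coordinates of $\sum a_i'x_i$ have absolute value at most $3\kappa$.
For a fixed $a'$ these coordinates are independent, and by (\ref{eq:lo}) each is this small with probability at most $\eta=C(q^{-1/2}+\kappa L_0)$.
The total probability is thus at most $e^{-(A+1)m}+(2e)^m\eta^{m/2}$, and $\eta\to0$ as $\kappa\to0$.
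\end{proof}

\subsection{Two consecutive scales}
\label{sec:one}

\begin{lemma}\label{lem:key}
For all $M>0$ and $R\ge2$ there is $\Gamma_0$ such that the following holds for all sufficiently large $m$. Let
$$\Gamma_0\le\Gamma\le m^2,\qquad m\Gamma^{10}2^{-m}\le\lambda\le1/\Gamma .$$
Let $U$ be a $\lambda$-separated set of $\lambda$-spread unit vectors in $\R^m$, and suppose that for every $w\in U$ there are $t_w\in\R$ and $|y_w|\le R$ with
\begin{equation}\label{eq:jump}
|F_{\lambda/2}(w,t_w,y_w)-F_\lambda(w,t_w,y_w)|\ge1/\Gamma .
\end{equation}
Then $|U|\le e^{-Mm}\lambda^{-m}$.
\end{lemma}

The proof occupies the rest of this subsection. We define an event which is not too unlikely near each vector of $U$, but is extremely unlikely for a Gaussian vector.
Choose a constant $A\ge1$ which is large in terms of $M$ and $R$. Let $\kappa$ be given by Lemma~\ref{lem:cond} for the constant $30A$, and let $b=\lceil4A/\kappa^2\rceil$.
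We take $\Gamma_0$ large in terms of $A$, $\kappa$ and $b$.

Let $\psi=\varphi_{1/2}-\varphi$, so that
$$F_{\lambda/2}(w,t,y)-F_\lambda(w,t,y)=\E\big[e^{\ii\ip xy}\psi_\lambda(\ip xw-t)\big].$$
Define $\chi$ by $\hat\chi(\xi)=\hat\psi(\xi)e^{\xi^2/2}$. Then $\chi$ is a real Schwartz function, $\hat\chi$ is supported in $1\le|\xi|\le4$, and $\E\chi(a+G)=\psi(a)$ for a standard normal $G$.

Since $|\psi_\lambda(a)|\le C/|a|$, condition (\ref{eq:jump}) implies $|t_w|\le Cm^2$.
Since $|\psi_\lambda'|\le C4^m$, we may round $t_w$ to a multiple of $8^{-m}$, replacing $1/\Gamma$ by $1/(2\Gamma)$ in (\ref{eq:jump}).
Also, the ball of radius $R$ is covered by $(3R)^m$ unit balls. Hence there is $U'\subseteq U$ with $|U|\le(27R)^m|U'|$ such that all $w\in U'$ have the same value $t_w=t$ and satisfy $|y_w-y^\circ|\le1$ for the same $y^\circ$.

Put $K=m\Gamma^{10}$ and $p=K/(\lambda2^m)\le1$. Let $Y$ be a random subset of $Q^m$ which contains each point independently with probability $p$.
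Let $g,g',g''$ be centred Gaussian vectors with covariance matrix $I/m$, independent of each other and of $Y$. Note that $\ip xg$ is standard normal for every $x\in Q^m$.
We consider a law $\Pr_0$ and, for each $w\in U'$, a law $\Pr_w$ of a quadruple $(Y,v,\tilde w,\tilde y)$:
$$
\begin{array}{llll}
\Pr_0: & v=g, & \tilde w=v+\Gamma\lambda g', & \tilde y=y^\circ+\sqrt2\,g'';\\[2pt]
\Pr_w: & \tilde w=w+\lambda g, & v=\tilde w+\Gamma\lambda g', & \tilde y=y_w+g''.
\end{array}
$$
In both cases define
$$S=\{x\in Y:\ |\ip xv-t|\le\Gamma^2\lambda\},\qquad Z=\sum_{x\in S}e^{\ii\ip x{\tilde y}}\,\chi\Big(\frac{\ip x{\tilde w}-t}{\lambda}\Big).$$
Let $\mathcal E$ be the event that $|Z|\ge K/(8\Gamma)$ and $|v|\le6$.

\begin{claim}\label{cl:planted}
$\Pr_w(\mathcal E)\ge2^{-m-1}$ for every $w\in U'$.
\end{claim}
\begin{proof}
If the sum defining $Z$ is extended to all of $Y$, its expectation becomes
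$$e^{-1/2}K\big(F_{\lambda/2}(w,t,y_w)-F_\lambda(w,t,y_w)\big),$$
which has modulus at least $0.3K/\Gamma$.
As $w$ is $\lambda$-spread, for uniform $x$ the variable $(\ip xw-t)/\lambda+\ip xg$ has density at most $C\lambda$.
Therefore the expected total modulus of the added terms is at most
$$CK\int|\chi(a)|\Pr(|a+\Gamma G|>\Gamma^2)\,da\le CK\int|\chi(a)|\,\frac{a^2+\Gamma^2}{\Gamma^4}\,da\le\frac{CK}{\Gamma^2}.$$
Thus $\E|Z|\ge K/(4\Gamma)$. Since $|Z|\le C2^m$ always, the probability that $|Z|\ge K/(8\Gamma)$ is at least $cK2^{-m}/\Gamma\ge2^{-m}$.
Finally, $\Pr_w(|v|>6)\le\Pr(|g|>3)\le e^{-2m}$.
\end{proof}

\begin{claim}\label{cl:compare}
$\sum_{w\in U'}\Pr_w(\mathcal E)\le C^m\lambda^{-m}\Pr_0(\mathcal E)$.
\end{claim}
\begin{proof}
The density of $\Pr_w$ with respect to $\Pr_0$ is
$$\lambda^{-m}2^{m/2}\exp\Big(-\frac{m|\tilde w-w|^2}{2\lambda^2}+\frac{m|v|^2}2-\frac{m|\tilde y-y_w|^2}2+\frac{m|\tilde y-y^\circ|^2}4\Big).$$
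On $\mathcal E$ this is at most $C^m\lambda^{-m}\exp(-m|\tilde w-w|^2/(2\lambda^2))$, because $|\tilde y-y^\circ|^2\le2|\tilde y-y_w|^2+2$.
At most $(2i+3)^m$ points of $U'$ lie within distance $(i+1)\lambda$ of $\tilde w$. So the sum of the last exponential over $w\in U'$ is at most $\sum_{i\ge0}(2i+3)^me^{-mi^2/2}\le C^m$.
\end{proof}

It remains to bound $\Pr_0(\mathcal E)$. Let $r$ be the least even integer with $\Gamma^r\ge e^{Am}$. Then $\Gamma^r\le e^{2Am}$, and $r\le\kappa m$ because $\Gamma_0$ is large.

\begin{claim}\label{cl:classes}
With $\Pr_0$-probability at least $1-3e^{-Am}$, the set $S$ can be partitioned into at most $2^b$ classes, each of size at most $K\Gamma^4$, so that any $r$ or fewer distinct points of the same class are $\kappa$-conditioned.
\end{claim}
\begin{proof}
Let $x_1,\ldots,x_s$ be linearly independent, and let $\Sigma=(\ip{x_i}{x_l}/m)$ be the covariance matrix of the variables $\ip{x_i}v$. Bounding their joint density by its maximum, we get
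\begin{equation}\label{eq:inS}
{\Pr}_0(x_1,\ldots,x_s\in S)\le(K\Gamma^22^{-m})^s(\det\Sigma)^{-1/2}.
\end{equation}
Here $\det\Sigma\ge m^{-s}$, since $m\Sigma$ is an integer matrix. If the points are $\kappa$-conditioned, then $\det\Sigma\ge\kappa^{2s}$. We now exclude three events, each of probability at most $e^{-Am}$.

First, join two points $x,x'\in S$ by an edge if $|\ip x{x'}|>\kappa m$.
By (\ref{eq:inS}) and Hoeffding's inequality, the expected number of linearly independent tuples $(x_0,\ldots,x_b)$ in $S$ with $x_0$ joined to all the others is at most
$$(K\Gamma^2\sqrt m)^{b+1}\big(2e^{-\kappa^2m/2}\big)^b\le e^{-Am},$$
as $K\Gamma^2\le m^{25}$. If there is no such tuple, then every point of $S$, together with the points joined to it, spans a space of dimension at most $b$.
All degrees are then less than $2^b$, and $S$ splits into at most $2^b$ classes, each $\kappa$-orthogonal.

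Second, suppose that a class contains a set of at most $r$ points which is not $\kappa$-conditioned. Take a minimal such set, of size $s+1$.
Any $s$ of its points are $\kappa$-conditioned. By Lemma~\ref{lem:cond} and (\ref{eq:inS}), the expected number of $\kappa$-orthogonal sets of this kind in $S$ is at most
$$\sum_{s<r}\frac{2^{m(s+1)}e^{-30Am}}{(s+1)!}\Big(\frac{K\Gamma^2}{\kappa2^m}\Big)^s\le2^me^{-30Am}\,\Gamma^{13r}\sum_{s\ge0}\frac{m^s}{s!}\le(2e)^me^{-4Am}\le e^{-Am}.$$

Third, suppose that the first two events do not occur, but some class has more than $K\Gamma^4$ points.
Then $S$ contains at least $(K\Gamma^4/2)^r$ ordered $\kappa$-conditioned $r$-tuples. By (\ref{eq:inS}) their expected number is at most $(K\Gamma^2/\kappa)^r$.
By Markov's inequality this event has probability at most $(2/(\kappa\Gamma^2))^r\le\Gamma^{-r}\le e^{-Am}$.
\end{proof}

\begin{claim}\label{cl:null}
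$\Pr_0(\mathcal E)\le4e^{-Am}$.
\end{claim}
\begin{proof}
Fix $Y$, $v$ and $\tilde y$ so that the partition of Claim~\ref{cl:classes} exists. Only $g'$ is now random.
Let $W$ be the part of the sum $Z$ which comes from one class, and put $N=K\Gamma^4=m\Gamma^{14}$ and $a_x=(\ip xv-t)/\lambda$. Since $r$ is even,
$$\E|W|^r\le\sum_{x_1,\ldots,x_r}\Big|\E\prod_{i=1}^r\chi\big(a_{x_i}+\Gamma\ip{x_i}{g'}\big)\Big|,$$
where the sum is over all $r$-tuples from the class.

For the distinct points $x$ of a tuple, the covariance matrix of the variables $\ip x{g'}$ is at least $\kappa^2I$.
So these variables have the same joint law as $\kappa G_x+G'_x$, where the $G_x$ are independent standard normal variables, independent of the family $(G'_x)$.
Given $(G'_x)$, the factors belonging to distinct points are independent. A point occurring exactly once in the tuple contributes a factor of modulus at most
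$$\sup_a|\E\chi(a+\kappa\Gamma G)|\le\int|\hat\chi(\xi)|e^{-\kappa^2\Gamma^2\xi^2/2}\,d\xi\le Ce^{-\kappa^2\Gamma^2/2}\le\Gamma^{-14}.$$
Every other position contributes at most $\sup|\chi|\le C$.

A tuple of length $l\le r$ in which no point occurs exactly once has at most $i=\lfloor l/2\rfloor$ distinct entries. So there are at most $N^ii^l/i!\le(eNm)^{l/2}$ such tuples. Consequently,
$$\E|W|^r\le\sum_{l=0}^r\binom rl(N\Gamma^{-14})^{r-l}\big(C\sqrt{Nm}\big)^l\le(Cm\Gamma^7)^r .$$
Summing over the classes gives $(\E|Z|^r)^{1/r}\le2^bCm\Gamma^7\le K/(8\Gamma^2)$.
By Markov's inequality, the conditional probability of $\mathcal E$ is at most $\Gamma^{-r}\le e^{-Am}$.
\end{proof}

Claims~\ref{cl:planted}, \ref{cl:compare} and \ref{cl:null} give $|U|\le(CR)^me^{-Am}\lambda^{-m}$. As $C$ is absolute and $A$ is large, this proves Lemma~\ref{lem:key}.

\subsection{All scales}
\label{sec:all}

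\begin{proof}[Proof of Theorem~\ref{th:equi}]
Let $\lambda^*$ be the power of $2$ in $[2\tau,4\tau)$. By Fourier inversion,
$$F_{\lambda^*}(w,t,y)=\frac1{2\pi}\int\hat\varphi(\lambda^*\xi)e^{-\ii\xi t}\Phi(y+\xi w)\,d\xi,$$
and the integrand vanishes for $|\xi|>1/\tau$. We also have $\frac1{2\pi}\int e^{-\ii\xi t-\xi a-\xi^2/2}d\xi=\gamma(t-\ii a)$.
So Lemma~\ref{lem:char} and dominated convergence show that, if $\tau$ is small enough,
\begin{equation}\label{eq:top}
\big|F_{\lambda^*}(w,t,y)-\Phi(y)\gamma(t-\ii\ip yw)\big|\le\frac1{2R}
\end{equation}
for all $\tau$-flat $w$, all $t$ and all $|y|\le R$.

For each power of two $\lambda\in(\lambda_*,\lambda^*]$ put
$$\Gamma_\lambda=\min\big\{1/\lambda,\ (\lambda2^m/m)^{1/10},\ m^2\big\}.$$
Then $\sum_\lambda1/\Gamma_\lambda\le8\tau+C(\log m)^{-1/10}+1/m$. For small $\tau$ and large $m$ this sum is at most $\min\{1/(2R),1/\Gamma_0\}$.
Let $U_\lambda$ be a maximal $\lambda$-separated set among the $\lambda$-spread unit vectors that satisfy (\ref{eq:jump}) with $\Gamma=\Gamma_\lambda$ for some $t_w$ and $|y_w|\le R$.
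By Lemma~\ref{lem:key} it has the required size. For the remaining $\lambda$ let $U_\lambda$ be empty.

Suppose that $w$ is $\tau$-flat and not $R$-equidistributed. By (\ref{eq:top}), it satisfies (\ref{eq:jump}) at some scale, and we take the largest such $\lambda$.
Adding the differences at the larger scales to (\ref{eq:top}), we get $|F_\lambda(w,t,0)|\le\gamma(t)+1/R\le1$ for all $t$.
By (*) the vector $w$ is $\lambda$-spread, and so it lies within distance $\lambda$ of $U_\lambda$.
\end{proof}

\section{The weights of a typical threshold function}
\label{sec:typ}

In this section we show that the weight vector of almost every threshold function becomes flat and equidistributed when a few coordinates are removed.
Separating the largest weights from a flat remainder is a standard device in the study of halfspaces (see \cite{Servedio}). From now on,
$$j=\lfloor\log\log d\rfloor,\qquad m=d-j .$$

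For each $f\in\Hn$ fix a vertex $u^f$ of the polyhedron $\{u:\ f(x)\ip xu\ge1\text{ for all }x\in Q^d\}$, which is non-empty and contains no line.
Fix also $d$ linearly independent points $x\in Q^d$ with $\ip x{u^f}=1$.
The $d!$ matrices having these points as rows are the \textit{basis matrices} of $f$. A basis matrix determines $u^f$ and hence $f$.
By Theorem~\ref{th:kks} we have $2^{d^2}/d!\le C^d|\Hn|$, which gives the following principle.
\begin{itemize}
\item[(**)] If the basis matrices of a family of threshold functions make up at most an $\eta$ fraction of all $d\times d$ matrices with entries $\pm1$, then the family has at most $C^d\eta|\Hn|$ members.
\end{itemize}
In particular, by Theorem~\ref{th:norm}, for every $M$ there is $L_0\ge1$ such that the basis matrices $B$ of all but an $e^{-(M+1)d}$ fraction of the functions satisfy
\begin{equation}\label{eq:norm}
\|B\|\le L_0\sqrt d .
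\end{equation}

Given a set $J$ of $j$ coordinates, we write points of $Q^d$ as $(z,x)$, where $z\in Q^j$ is the part in $J$ and $x\in Q^m$.
If $u^f$ is not zero outside $J$, we divide it by the norm of its part outside $J$ and denote the result by $(v_f^J,w_f^J)$. Thus $w^J_f$ is a unit vector in $\R^m$.

\begin{lemma}\label{lem:typflat}
For every $M$ there is $L\ge1$ such that, for large $n$, all but an $e^{-Md}$ fraction of the functions $f\in\Hn$ have the following property.
There are a set $J$ of $j$ coordinates and $z\in Q^j$ such that $w^J_f$ is defined and $(L/\sqrt j)$-flat, and $|\ip z{v_f^J}|\le L$.
\end{lemma}
\begin{proof}
Let $J$ consist of $j$ coordinates of $u^f$ of largest absolute value. At most $d^j2^{2^j}\le d^{j+1}$ functions have $u^f=0$ outside $J$.
We discard these, as well as the functions violating (\ref{eq:norm}).
Write $(v,w)=(v^J_f,w^J_f)$. For some $\beta>0$ we have $|\ip zv+\ip xw|\ge\beta$ on $Q^d$, and $\ip zv+\ip xw=\beta$ for each row $(z,x)$ of a basis matrix. Let
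$$X=\{z\in Q^j:\ |\ip zv-\beta|\le2L_0\}.$$
By (\ref{eq:norm}), the sum of $\ip xw^2$ over the rows is at most $L_0^2d$, so at least half of the rows have $z\in X$.
For fixed $J$ and $X$ with $|X|\le\eta2^j$, at most a $2^d\eta^{d/2}$ fraction of all matrices have this property. There are at most $d^{j+1}$ pairs $(J,X)$.
By (**), if $\eta$ is small enough in terms of $M$, we may also discard all functions with $|X|\le\eta2^j$.

Let $\tau=\max_i|w_i|\le1$. All coordinates of $v$ have absolute value at least $\tau$, so Theorem~\ref{th:esseen} gives $\eta\le CL_0/(\tau\sqrt j)$. This is the required flatness.

Take any $z\in X$. For large $n$ we have $\sum_i|w_i|\ge1/\tau>2L_0$. Hence $\ip zv+\ip xw$, as a function of $x$, takes a value greater than $\beta$ and a value less than $\beta$, and the latter must be at most $-\beta$.
This function avoids the interval $(-\beta,\beta)$ and changes by at most $2\tau$ along an edge of $Q^m$. Therefore $\beta\le\tau\le1$ and $|\ip zv|\le3L_0$.
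\end{proof}

\begin{lemma}\label{lem:typequi}
For all $M$ and $R\ge2$ there is $\tau>0$ such that, for large $n$, all but an $e^{-Md}$ fraction of the functions $f\in\Hn$ have the following property.
For every set $J$ of $j$ coordinates, if $w_f^J$ is defined and $\tau$-flat, then it is $R$-equidistributed.
\end{lemma}
\begin{proof}
Again we discard the functions violating (\ref{eq:norm}). Apply Theorem~\ref{th:equi} with a constant $A$ in place of $M$, where $A$ is large in terms of $M$ and $L_0$.
Fix $J$, $\lambda$ and $w^*\in U_\lambda$. We estimate the fraction of matrices that are basis matrices of functions with $|w_f^J-w^*|\le\lambda$.

As in the previous proof, every row $(z,x)$ of such a matrix satisfies $\ip x{w_f^J}=\theta(z)$, where $\theta(z)=\beta-\ip z{v_f^J}$ is a linear function of $(1,z)$.
Mark $j+1$ rows whose vectors $(1,z)$ span the corresponding vectors of all rows. For each marked row, round $\theta(z)$ to a multiple of $\lambda/(j+2)!$.
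Since $|\theta(z)-\ip x{w^*}|\le\lambda\sqrt m$, there are at most $d$ possible rounded values once the row is known.

By Cramer's rule, the vector $(1,z)$ of any row is a combination of the marked ones with coefficients of absolute value at most $(j+1)!$.
So the marked rows and the rounded values determine a function $\tilde\theta$ on $Q^j$ with $|\tilde\theta(z)-\theta(z)|\le\lambda$ for every row.
By (\ref{eq:norm}), the $m-1$ unmarked rows satisfy
\begin{equation}\label{eq:rows}
\sum_{(z,x)}\big(\ip x{w^*}-\tilde\theta(z)\big)^2\le4L_0^2\lambda^2d .
\end{equation}
As $w^*$ is $\lambda$-spread, for a fixed $\tilde\theta$ and a uniform point $(z,x)$ we have
$$\E\exp\Big(-\frac{(\ip x{w^*}-\tilde\theta(z))^2}{4L_0^2\lambda^2}\Big)\le CL_0\lambda .$$
By Markov's inequality, $m-1$ independent uniform rows satisfy (\ref{eq:rows}) with probability at most $e^d(CL_0\lambda)^{m-1}$.

We now sum over $J$, $\lambda$, $w^*$, the positions of the marked rows and the rounded values. Since $1/\lambda\le2^m$, the total fraction of matrices is at most
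$$d^{3j+2}\sum_\lambda e^{-Am}\lambda^{-m}\,e^d(CL_0\lambda)^{m-1}\le(CL_0)^de^{-Am}.$$
The lemma follows from (**).
\end{proof}

\section{Learning typical threshold functions}
\label{sec:learn}

We are ready to prove Theorem~\ref{th:main}. Fix $M\ge1$ and $0<\eps<1/2$, take $L$ from Lemma~\ref{lem:typflat}, and put $\eta=L/\sqrt j$.
Since $\eta\to0$, there is $\delta=\delta(n)\to0$ with $\delta\ge\eta$ for which Lemma~\ref{lem:stable} holds with this $\eta$.
Since $2\delta\to0$, there is $R=R(n)\to\infty$ for which Lemma~\ref{lem:typequi} holds with $\tau=2\delta$.
We call a function \textit{typical} if it has the properties of Lemmas~\ref{lem:typflat} and \ref{lem:typequi} with these parameters. The fraction of other functions is at most $2e^{-Md}\le e^{-Mn}$.

At any moment, $V$ denotes the set of typical functions consistent with the answers received. The algorithm has four stages.
The first stage locates the weights approximately (Section~\ref{sec:s1}).
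The second nearly halves $V$ with every query, and accounts for almost all of the cost (Section~\ref{sec:s2}).
The third brings the remaining weight vectors very close together (Section~\ref{sec:s3}), and the fourth specifies the target (Section~\ref{sec:s4}).
If $V$ becomes empty, or if the target is not specified after the fourth stage, the algorithm queries all remaining points.

\subsection{A first approximation}
\label{sec:s1}

In the first stage we query the $O(n\log^3n)$ points given by Theorem~\ref{th:net} for the accuracy $(\log d)^{-2}$.
We then choose $f^\circ\in V$, and fix $J$ and $z$ as in Lemma~\ref{lem:typflat} for $f^\circ$. For a threshold function $f$ with $w_f^J$ defined, write
$$w_f=w_f^J,\qquad t_f=-\ip z{v_f^J},\qquad P_f=(w_f,t_f),\qquad\ell_f(x)=\ip x{w_f}-t_f .$$
Thus $f(z,x)=\sgn\ell_f(x)$.

Each $f\in V$ differs from $f^\circ$ on at most a fraction $2^j(\log d)^{-2}\le1/\log d$ of the points $(z,x)$, $x\in Q^m$. By Lemma~\ref{lem:stable}, $P_f$ is defined and
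\begin{equation}\label{eq:near}
|P_f-P_{f^\circ}|\le\delta
\end{equation}
for every $f\in V$, and also for every neighbour of a member of $V$.
In particular, for $f\in V$ we have $|t_f|\le L+1$, and the vector $w_f$ is $2\delta$-flat and therefore $R$-equidistributed.

Put $\rho=\lambda_*\log m$. For $f\in V$ and $\rho\le s\le2\delta$, let $\nu_{f,s}$ be the probability distribution on $Q^m$ proportional to $h_s(\ell_f(x))$.
The next lemma says that a point drawn from $\nu_{f,s}$ looks like a uniform point of the cube in all directions nearly orthogonal to $w_f$.
It applies to arbitrary sequences of choices, so the estimates that we derive from it are uniform.

\begin{lemma}\label{lem:couple}
For each $n$ let $f\in V$, let $\rho\le s\le2\delta$, and let $y_1,y_2,\ldots$ be a bounded number of vectors with $|y_l|\le1$ and $\ip{y_l}{w_f}=o(1)$.
Then one can define, on a common probability space, a point $x$ with law $\nu_{f,s}$, a uniform point $x'\in Q^m$, and a variable $H$ with density $h$ independent of $x'$, so that
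$$\ell_f(x)/s-H\to0\qquad\text{and}\qquad\ip{x-x'}{y_l}\to0\ \text{ for all } l$$
in probability. Moreover, every point has $\nu_{f,s}$-measure $o(1)$.
\end{lemma}
\begin{proof}
Fix real numbers $\theta_0,\theta_1,\ldots$, and put $y=\sum_{l\ge1}\theta_ly_l$ and $\zeta(a)=e^{\ii\theta_0a/s}h_s(a)$.
For large $n$ we have $|y|\le R$, and $\hat\zeta$ is supported in $[-1/\lambda_*,1/\lambda_*]$ because $s/\lambda_*\to\infty$.
By (\ref{eq:conv}) and equidistribution, for uniform $x$,
\begin{align*}
\E\big[e^{\ii\ip xy+\ii\theta_0\ell_f(x)/s}h_s(\ell_f(x))\big]&=\Phi(y)\int e^{\ii\theta_0a}h(a)\,\gamma(t_f+sa-\ii\ip y{w_f})\,da+o(1)\\
&=\gamma(t_f)\,\Phi(y)\,\E e^{\ii\theta_0H}+o(1).
\end{align*}
When all $\theta_l$ vanish, this gives $\E h_s(\ell_f(x))=\gamma(t_f)+o(1)$, which is bounded away from zero. So each point has measure $O(1/(s2^m))=o(1)$.

After division by $\E h_s(\ell_f(x))$, we see that the characteristic function of $(\ell_f(x)/s,\ip x{y_1},\ldots)$ under $\nu_{f,s}$ differs by $o(1)$ from that of $(H,\ip{x'}{y_1},\ldots)$.
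The latter sequence of laws is tight. By L\'evy's continuity theorem, applied along subsequences, the Prokhorov distance between the two laws tends to zero.
Strassen's theorem \cite[Section 11.6]{Dudley} gives the coupling.
\end{proof}

\subsection{Nearly halving queries}
\label{sec:s2}

To find a query that divides $V$ evenly, we take a random $f\in V$ and a random point very close to its hyperplane.
The idea is that the other members of $V$ then rank $f$ in a uniformly random position, and so sometimes in the middle.
Ties can spoil this argument when two weight vectors differ essentially in a few coordinates, and we first show that such pairs are rare.

For $f,g\in V$ let $T_a(f,g)=\min_{\alpha\in\R}\tail_a(w_g-\alpha w_f)$. Put $q=\lfloor\log m\rfloor$, and say that $g$ is \textit{similar} to $f$ if $T_q(f,g)<m\rho$.

\begin{claim}\label{cl:similar}
At most $2^{Cn\log n}$ members of $V$ are similar to a given $f\in V$.
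\end{claim}
\begin{proof}
If $g$ is similar to $f$, then $u=(v_g^J,w_g)$ is within distance $m\rho$ of a vector $u'$ in the space spanned by $(0,w_f)$, the coordinate vectors of $J$, and $q$ further coordinate vectors.
There are at most $m^q$ such spaces, each of dimension $O(\log n)$.
Put $s=m^{3/2}\rho\sqrt2$, so that $|\ip x{u-u'}|\le s$ on $Q^d$. The numbers $\ip x{u'}\pm s$, $x\in Q^d$, have at most $2^{O(n\log n)}$ sign patterns.

The pattern determines the set $X=\{x\in Q^d:|\ip x{u'}|\le s\}$ and the values of $g$ outside $X$.
On $X$ we have $|\ip xu|\le2s$. As $w_g$ is $2s$-spread, $|X|\le2C_0s2^d=n^{O(1)}$.
So there are at most $(2|X|+1)^d=2^{O(n\log n)}$ possibilities for the values of $g$ on $X$.
\end{proof}

\begin{claim}\label{cl:median}
Fix an even $k$ and let $n$ be large. Let $f_0,\ldots,f_k\in V$, none of them similar to another.
Let $\pi_i$ be the probability, for $x$ drawn from $\nu_{f_i,\rho}$, that exactly $k/2$ of the numbers $\ell_{f_l}(x)$, $l\ne i$, are positive. Then $\pi_0+\cdots+\pi_k\ge1/2$.
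\end{claim}
\begin{proof}
Let $a$ be a constant which is large in terms of $k$, and write $w_i=w_{f_i}$.
For each ordered pair $i\ne l$, take the $a$ coordinates deleted in attaining the minimum $T_a(f_i,f_l)$. Let $I$ be the union of these sets, so that $|I|\le a(k+1)^2\le q$.
A bar over a vector will mean that its coordinates in $I$ are replaced by zeros. By flatness, $|\bar w_i-w_i|=o(1)$. Put $\ell_i=\ell_{f_i}/|\bar w_i|$.

The linear part of $\ell_l-\ell_i$ is $e_{il}=w_l/|\bar w_l|-w_i/|\bar w_i|$. Let $\omega_{il}=|\bar e_{il}|$, and let $\theta$ be the angle between $\bar w_i$ and $\bar w_l$. Then $\theta=o(1)$ by (\ref{eq:near}), and $\omega_{il}=2\sin(\theta/2)$ lies between $\sin\theta$ and $2\sin\theta$.
By the choice of $I$,
$$T_q(f_i,f_l)\le\min_\alpha|\bar w_l-\alpha\bar w_i|=|\bar w_l|\sin\theta\le T_a(f_i,f_l)\le|\bar w_l|\tail_a(e_{il}).$$
Hence $m\rho\le\omega_{il}\le2\tail_a(e_{il})$. By (\ref{eq:lo}), a uniform point $x'$ satisfies
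\begin{equation}\label{eq:noties}
\Pr\big(|\ell_l(x')-\ell_i(x')|\le\omega_{il}/\sqrt a\big)\le C/\sqrt a .
\end{equation}

Fix $i$. The vector $\bar e_{il}$ is the difference of two unit vectors, so it is orthogonal to their sum, which is within $o(1)$ of $2w_i$.
We may therefore apply Lemma~\ref{lem:couple} to $\nu_{f_i,\rho}$, with the vectors $\bar e_{il}/\omega_{il}$, $l\ne i$, and the coordinate vectors of $I$.
In the resulting coupling, $x$ and $x'$ agree on $I$ with probability $1-o(1)$. Also $\ell_i(x)/\omega_{il}\to0$ in probability, because $\omega_{il}\ge m\rho$. Consequently,
$$\frac{\ell_l(x)-(\ell_l(x')-\ell_i(x'))}{\omega_{il}}\to0\quad\text{in probability}.$$
By (\ref{eq:noties}), the numbers $\ell_l(x)$ and $\ell_l(x')-\ell_i(x')$ have the same sign for all $l\ne i$, except with probability $Ck/\sqrt a+o(1)$.

Let $E_i$ be the event that the numbers $\ell_0(x'),\ldots,\ell_k(x')$ are distinct and their median is $\ell_i(x')$. We have shown that $\pi_i\ge\Pr(E_i)-Ck/\sqrt a-o(1)$.
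Whenever these numbers are distinct, one of the events $E_i$ occurs. Using (\ref{eq:noties}) again, we get $\sum_i\pi_i\ge1-C(k+1)^2/\sqrt a-o(1)\ge1/2$.
\end{proof}

\begin{lemma}\label{lem:half}
There is an absolute constant $C_1$ with the following property. If $n$ is large and $|V|>2^{C_1n\log n}$, then there is a point at which each of the two values is taken by at most $(1/2+\eps)|V|$ members of $V$.
\end{lemma}
\begin{proof}
Choose an even $k$ with $(1-4\eps^2)^{k/2}<1/(4k+4)$. Draw $f_0,\ldots,f_k$ independently and uniformly from $V$, and draw $x$ from $\nu_{f_0,\rho}$.
By Claim~\ref{cl:similar}, with probability at least $1/2$ none of the functions is similar to another.
By Claim~\ref{cl:median} and symmetry, the probability that exactly half of $f_1,\ldots,f_k$ are positive at $(z,x)$ is at least $1/(4k+4)$.

On the other hand, $x$ is independent of $f_1,\ldots,f_k$. If a fraction $p$ of $V$ is positive at $(z,x)$, the conditional probability of this event is at most $(4p(1-p))^{k/2}$.
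Hence $|p-1/2|\le\eps$ for some $x$.
\end{proof}

In the second stage we ask the queries provided by Lemma~\ref{lem:half} until $|V|\le2^{C_1n\log n}$. By Theorem~\ref{th:kks}, their number is at most
\begin{equation}\label{eq:cost}
\frac{(1+o(1))n^2}{1-\log(1+2\eps)} .
\end{equation}

\subsection{Separating distant pairs}
\label{sec:s3}

\begin{claim}\label{cl:sep}
Let $n$ be large, $f\in V$ and $\rho\le s\le2\delta$. Let $f_0,f_1$ be threshold functions satisfying (\ref{eq:near}), with $|P_{f_0}-P_f|\le s$ and $|P_{f_1}-P_{f_0}|\ge s/2$.
Then, for $x$ drawn from $\nu_{f,s}$, we have $f_0(z,x)\ne f_1(z,x)$ with probability at least $c$.
\end{claim}
\begin{proof}
Put $\omega=|P_{f_1}-P_{f_0}|$, $D_0=\ell_{f_0}-\ell_f$ and $D_1=\ell_{f_1}-\ell_{f_0}$.
For a uniform point $x'$ we have $\E D_0(x')^2\le s^2$, $\E D_1(x')^2=\omega^2$ and $\E D_1(x')^4\le3\omega^4$.
By the inequalities of Paley--Zygmund and Chebyshev, with probability at least $3/16-1/16=1/8$ both $|D_1(x')|\ge\omega/2$ and $|D_0(x')|\le4s$.
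Let $H$ be independent of $x'$, with density $h$. Given such an $x'$, with probability at least $\frac1{16}\min_{[-5,5]}h$ the number $sH+D_0(x')$ has the sign opposite to $D_1(x')$ and absolute value in $[s/16,s/8]$.
Since $s/8\le\omega/4$, the number $sH+D_0(x')+D_1(x')$ then has the sign of $D_1(x')$ and absolute value at least $\omega/4$.

A difference of two unit vectors is orthogonal to their sum. So by (\ref{eq:near}) we may apply Lemma~\ref{lem:couple} with the vectors $(w_{f_0}-w_f)/s$ and $(w_{f_1}-w_{f_0})/\omega$.
With probability $1-o(1)$, the two numbers above differ from $\ell_{f_0}(x)$ and $\ell_{f_1}(x)$ by $o(s)$ and $o(\omega)$, respectively. The claim follows.
\end{proof}

Call a pair $f,g\in V$ \textit{distant} if $|P_f-P_g|>2\rho$. Following Dasgupta \cite{Dasgupta}, we measure progress by the number of such pairs.

\begin{lemma}\label{lem:split}
If $n$ is large and $V$ contains a distant pair, then there is a query for which either answer destroys at least a fraction $c$ of the distant pairs.
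\end{lemma}
\begin{proof}
Let $\mu$ be the law of a random member of a random distant pair. We identify $f$ with $P_f$, and let $s$ be the least radius of a closed ball centred at some $f\in V$ that has measure at least $3/4$.
A ball of radius $\rho$ contains no distant pair and so has measure at most $1/2$. Thus $\rho<s\le2\delta$.

Draw $f_0,f_1$ independently from $\mu$. By the minimality of $s$, the hypotheses of Claim~\ref{cl:sep} hold with probability at least $\frac34\cdot\frac14$.
Hence there is a fixed point $(z,x)$ at which $f_0$ and $f_1$ differ with probability at least $c$.
Either answer at this point removes from $V$ a set of measure at least $c/2$, and this set meets at least a fraction $c/2$ of the distant pairs.
\end{proof}

In the third stage we ask these queries until no distant pair is left. At its start there are at most $2^{2C_1n\log n}$ pairs, so it takes $O(n\log n)$ queries.

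\subsection{Specifying the target}
\label{sec:s4}

Choose $f^*\in V$, put $w^*=w_{f^*}$ and $N=2^m$, and list the points of $Q^m$ as $x^1,\ldots,x^N$ in non-decreasing order of $\ip x{w^*}$.
In the fourth stage we do the following for every $z'\in Q^j$, where $f$ denotes the target.
\begin{enumerate}
\item Find by binary search an index $0\le i\le N$ with $f(z',x^i)=-1$ and $f(z',x^{i+1})=1$. The conditions on the non-existent points $x^0$ and $x^{N+1}$ are regarded as true.
\item Query all points $(z',x)$ for which $\ip x{w^*}$ is within $6\rho\sqrt m$ of $\ip{x^i}{w^*}$ or of $\ip{x^{i+1}}{w^*}$.
\end{enumerate}
By (*), the number of queries in this stage is at most
$$2^j\big(m+1+C\rho\sqrt m\,2^m\big)\le Cn^{3/2}\log^3n .$$

\begin{lemma}\label{lem:spec}
If $n$ is large and the target $f$ is typical, then the points used in the fourth stage specify $f$.
\end{lemma}
\begin{proof}
Let $g$ be any threshold function with $|w_g-w^*|\le3\rho$ which agrees with the answers of this stage.
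Suppose that $(z',x)$ was not used and that $x$ precedes $x^i$ in the list. Then $\ip{x-x^i}{w^*}<-6\rho\sqrt m$.
Since $|x-x^i|\le2\sqrt m$, we get $\ip{x-x^i}{w_g}<0$, and so $g(z',x)=-1$. In the same way, $g(z',x)=1$ if $x$ follows $x^{i+1}$.
Hence there is at most one such function $g$. The target belongs to $V$, so $|P_f-P_{f^*}|\le2\rho$, and this function is $f$.

Now let $g$ be a neighbour of $f$. It satisfies (\ref{eq:near}). If $|P_g-P_f|\ge\rho/2$, then Claim~\ref{cl:sep}, with $f_0=f$, $f_1=g$ and $s=\rho$, shows that $f$ and $g$ differ on a set of $\nu_{f,\rho}$-measure at least $c$.
This is impossible, since they differ on at most two points of $Q^d$ and each point has measure $o(1)$.
Therefore $|w_g-w^*|\le3\rho$, and by the first paragraph $g$ disagrees with one of the answers.
Thus every essential point of $f$ is used in the fourth stage, and the lemma follows from Theorem~\ref{th:ess}.
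\end{proof}

Lemma~\ref{lem:spec} gives part (b) of Theorem~\ref{th:main}.
It also shows that on a typical target the algorithm stops by the end of the fourth stage. The second stage costs at most (\ref{eq:cost}), and the other three cost $O(n^{3/2}\log^3n)$ together.
As $\eps$ is arbitrary, this gives part (a) and completes the proof of Theorem~\ref{th:main}.

\section{Conclusion}

We showed that membership queries identify a random threshold function at the information-theoretic rate, asymptotically one bit per query.
Thus a teacher saves a factor of order $n$ on average, although the saving can be exponential in the worst case.

Several questions remain. Our proof gives no useful bound on the $o(1)$ term, and it is natural to ask whether $\log|\Hn|+O(n)$ queries suffice on average.
The algorithm is economical in queries only, and we do not know whether suitable queries can be found in polynomial time.
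Finally, our argument uses the product structure of the cube. It would be interesting to decide whether, for every set of $N$ points in $\R^d$, a uniformly random linearly separable partition of the set can be learned with an average number of queries polynomial in $d$ and $\log N$.

\end{document}
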